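\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}

\DeclareMathOperator{\BK}{BK}
\DeclareMathOperator{\BKd}{BKd}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conj}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title{An Elementary Proof of the Dasgupta--Kakde Zero Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
\paragraph{Abstract.}
Dasgupta and Kakde proved an analogue of Masser's zero estimate in which the
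degree of a polynomial is replaced by mixed volumes of its Newton polytope. We
give a short proof by linear algebra and a count of lattice points. It uses
neither the Bernstein--Kushnirenko theorem nor any other algebraic geometry, and
it works over every field.
}

\tableofcontents

\section{Introduction}

A transcendence proof often ends with a zero estimate, which turns the vanishing
of an auxiliary polynomial into a relation among the numbers being studied. The
estimate considered here was designed by Dasgupta and Kakde \cite{dk} for the
following conjecture of theirs. Write $\sL \subset \C$ and $\sL_p \subset \C_p$
for the $\Q$-vector spaces of complex and $p$-adic logarithms of nonzero
algebraic numbers, with $\log_p p = 0$.

\begin{conj}[Matrix Coefficient Conjecture] \label{c:mcc}
If $M$ is a singular $n \times n$ matrix with entries in $\sL$ (or in $\sL_p$),
then $w^{\mathsf T} M v = 0$ for some nonzero $v, w \in \Q^n$.
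\end{conj}

Their plan has two halves. The first, left open in \cite{dk}, is to construct
from $M$ a polynomial with a small Newton polytope and many zeroes. The second
is to extract $v$ and $w$ from such a polynomial. This is their theorem
``(m) $\Longrightarrow$ (o),'' recalled as Theorem~\ref{t:mo} below. In this
article we do three things.

\begin{itemize}
\item We prove (m) $\Longrightarrow$ (o) by elementary means, with the original
constants, for each single value of the parameter $N$, and over any field.
\item We obtain Masser's theorem, in the form quoted in \cite{dk}, from the same
argument.
\item Independently of this, we shorten the proofs of the implications in
\cite{dk} that connect Conjecture~\ref{c:mcc} with the Structural Rank, Leopoldt,
and Gross--Kuz'min conjectures.
\end{itemize}

The proof of (m) $\Longrightarrow$ (o) in \cite{dk} follows Masser
\cite{masser}. It builds a complete intersection from translates of the
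polynomial and counts irreducible components at every stage. This requires
dimension theory, the Bernstein--Kushnirenko theorem, and two lemmas of
\cite{das} on avoidance and stabilizers of prime ideals. The geometric treatments
of zero estimates by Moreau \cite{moreau} and Philippon \cite{phil} also rest on
dimension theory and bounds of B\'ezout type. We keep Masser's idea of taking
linear combinations of translates, but use it to lower the dimension of the
\emph{Newton polytope of a single polynomial}. No variety appears, and the
relation we seek is read off from the directions in which the last polytope
extends.

The two steps of our key Lemma~\ref{l:key} have precedents. Reducing Laurent
monomials by induction on a Euclidean distance goes back at least to Bieri and
Strebel \cite{bs}. The closest argument we know is the interpolation lemma in
OpenAI's preprint on Landau--Siegel zeros \cite{oai}, which also uses nearest
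points and faces of a convex hull; see the exposition of Banks \cite[\S3]{banks}.
Obtaining the constant $d!\Vol(\Delta)$ from the lattice points in large
multiples of $\Delta$ is the idea of Khovanskii's proof of Kushnirenko's theorem
\cite{kh}.

OpenAI has recently announced proofs of Schanuel's conjecture and its $p$-adic
analogue (see \cite{feng} for an account), which would imply
Conjecture~\ref{c:mcc}. We make no use of that work. Note that
Theorem~\ref{t:mo} is purely algebraic and involves no hypothesis on logarithms.

\section{The Theorems of Masser and Dasgupta--Kakde}

Let $F$ be a field. For $z \in (F^*)^n$ and $b \in \Z^n$, put
$z^b = z_1^{b_1} \cdots z_n^{b_n}$. Fix points $x_1, \dots, x_m$ of the group
$(F^*)^n$. For $a \in \Z^m$, $b \in \Z^n$, and a positive integer $N$, set
\[
\langle a, b \rangle_X = (x_1^{a_1} \cdots x_m^{a_m})^b \in F^*, \qquad
X(N) = \{ x_1^{a_1} \cdots x_m^{a_m} : 0 \le a_i < N \}.
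\]
The support $S(P)$ of a polynomial $P \in F[t_1, \dots, t_n]$ is the set of
exponents occurring in it, and its Newton polytope $\Delta(P)$ is the convex hull
of $S(P)$.

Mixed volumes of compact convex sets in $\R^n$ are the symmetric coefficients in
Minkowski's expansion
\begin{equation} \label{e:mink}
\Vol\Big(\sum_i \mu_i K_i\Big) = \sum_{i_1, \dots, i_n}
\Vol(K_{i_1}, \dots, K_{i_n})\, \mu_{i_1} \cdots \mu_{i_n} \qquad (\mu_i \ge 0).
\end{equation}
They are monotone under inclusion in each argument \cite[\S5.1]{sch}.

\begin{definition}[\cite{dk}]
Let $\Delta_0$ be the simplex with vertices $0, e_1, \dots, e_n$, which is the
Newton polytope of a generic linear polynomial. For $P \ne 0$ and
$1 \le d \le n$, put
\[
\BK_d(P) = n! \Vol(\underbrace{\Delta(P), \dots, \Delta(P)}_{d},
\underbrace{\Delta_0, \dots, \Delta_0}_{n-d}).
\]
The \emph{BK-degree} $\BKd(P)$ is the largest of $\BK_1(P), \dots, \BK_n(P)$.
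\end{definition}

When $m = n$, the two conditions of Dasgupta and Kakde read as follows.
\begin{quote}
(m) Some nonzero $P \in F[t_1, \dots, t_n]$ with $\BKd(P) < N^n$ vanishes on
$X(nN)$.
\end{quote}
\begin{quote}
(o) We have $\langle a, b \rangle_X = 1$ for some nonzero $a, b \in \Z^n$.
\end{quote}
In \cite{dk}, condition (m) is imposed for all large $N$. One value is enough.

\begin{theorem}[{\cite[Theorem 6.1]{dk}}] \label{t:mo}
If \textup{(m)} holds for some $N \ge 1$, then \textup{(o)} holds.
\end{theorem}

Its model is the following result of \cite{masser}, stated as in
\cite[\S4]{dk}.

\begin{theorem}[Masser] \label{t:masser}
Suppose that a nonzero polynomial of total degree less than $N^{m/n}$ vanishes on
$X(nN)$. Then $\langle A, B \rangle_X = 1$ for some subgroups $A \subset \Z^m$
and $B \subset \Z^n$ whose ranks $m', n'$ satisfy $m'/m + n'/n > 1$.
\end{theorem}

We derive both from one statement, which has the shape of Philippon's estimate
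without multiplicities. For $\Sigma \subset (F^*)^n$, let $\Sigma[d]$ be the set
of products of $d$ elements of $\Sigma$, repetitions allowed, with
$\Sigma[0] = \{1\}$.

\begin{theorem} \label{t:zero}
Let $\Sigma \subset (F^*)^n$ be a finite set containing $1$, and let $P \ne 0$ be
a polynomial vanishing on $\Sigma[n]$. Then there are linearly independent
$b_1, \dots, b_d \in \Z^n$, with $d \ge 1$, such that the set
\[
T = \{ (z^{b_1}, \dots, z^{b_d}) : z \in \Sigma \}
\]
has at most $\BK_d(P)$ elements.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:mo}]
Take $\Sigma = X(N)$, so that $\Sigma[n] \subset X(nN)$. Then $|T| < N^n$, so two
distinct $a, a' \in \{0, \dots, N-1\}^n$ give the same point of $T$. In
particular $\langle a - a', b_1 \rangle_X = 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:masser}]
Take $\Sigma = X(N)$ again. Let $B$ be generated by $b_1, \dots, b_d$, and let
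$A = \{a : \langle a, B \rangle_X = 1\}$ have rank $m'$. Some $m - m'$ standard
basis vectors of $\Z^m$ are independent modulo $A$, so $|T| \ge N^{m-m'}$. Since
$\Delta(P) \subset (\deg P)\Delta_0$, we also have
$|T| \le (\deg P)^d < N^{md/n}$. Hence $m - m' < md/n$.
\end{proof}

\section{Proof of the Zero Estimate} \label{s:proof}

Passing from $P(t)$ to a combination of translates $\sum c_z P(zt)$ multiplies
the coefficient of $t^s$ by $f(s) = \sum c_z z^s$. We would like to choose $f$ so
that the surviving exponents lie in a hyperplane. The next lemma says that this
can fail only when there are few translates.

\begin{lemma} \label{l:key}
Let $d \ge 1$, let $S \subset \Z^d$ be a finite set containing $0$ with convex
hull $\Delta$, and let $T \subset (F^*)^d$ be finite. Suppose that for every
function $f(s) = \sum_{z \in T} c_z z^s$ with $c_z \in F$, the set
$\{s \in S : f(s) \ne 0\}$ is either empty or contained in no affine hyperplane
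of $\R^d$. Then $|T| \le d! \Vol(\Delta)$.
\end{lemma}

\begin{proof}
Let $R = F[t_1^{\pm 1}, \dots, t_d^{\pm 1}]$, and let $L \subset R$ be the space
of Laurent polynomials that are supported in $S$ and vanish on $T$. Given
$s \in S$ and a nonzero $\nu \in \R^d$, put
$S' = \{s' \in S : \nu \cdot s' \ne \nu \cdot s\}$. By hypothesis, every $f$ that
vanishes on $S'$ vanishes at $s$. Equivalently, the vector $(z^s)_{z \in T}$ is a
linear combination of the vectors $(z^{s'})_{z \in T}$ with $s' \in S'$. So there
is a relation
\begin{equation} \label{e:rel}
t^s - \sum_{s' \in S'} \alpha_{s'} t^{s'} \in L, \qquad \alpha_{s'} \in F.
\end{equation}

Put $r = |S| + 1$, and let $U$ be the span of the monomials with exponent in
$r\Delta$. We claim that
\begin{equation} \label{e:div}
R = U + LR,
\end{equation}
where a product of subspaces means the span of the products. If not, choose
$b \in \Z^d$ with $t^b \notin U + LR$ whose Euclidean distance to $r\Delta$ is
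least. This is possible because bounded sets contain finitely many lattice
points. Let $y \in r\Delta$ be nearest to $b$, and put $\nu = b - y$. Then
$\nu \ne 0$, as $t^b \notin U$.

Write $y$ as a combination of the points of $S$ with nonnegative weights summing
to $r$. Some $s \in S$ has weight greater than $1$; consider (\ref{e:rel}) for
this $s$ and $\nu$. For $s' \in S'$, the point $y + (1+\epsilon)(s'-s)$ lies in
$r\Delta$ for all small $\epsilon$ of either sign. Its distance to $b + s' - s$
is $|\nu - \epsilon(s'-s)|$. Since $\nu \cdot (s'-s) \ne 0$, this is less than
$|\nu|$ for a suitable $\epsilon$. By the choice of $b$, we get
$t^{b+s'-s} \in U + LR$ for every $s' \in S'$. Multiplying (\ref{e:rel}) by
$t^{b-s}$ now gives $t^b \in U + LR$, a contradiction. This proves
(\ref{e:div}).

Substituting (\ref{e:div}) into itself repeatedly, we find for every $k \ge 1$
that
\[
R = (U + LU + \dots + L^{k-1}U) + L^k R.
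\]
As $0 \in \Delta$, all exponents occurring inside the parentheses lie in
$(r+k)\Delta$. Let $\fm_z \subset R$ be the maximal ideal of the point $z$. The
map $R \to \prod_{z \in T} R/\fm_z^k$ kills $L^kR$, and it is onto by the Chinese
remainder theorem. Each factor has a basis consisting of the monomials of degree
less than $k$ in $t_1 - z_1, \dots, t_d - z_d$. Comparing dimensions,
\[
|T| \binom{k+d-1}{d} \le \big| (r+k)\Delta \cap \Z^d \big|.
\]
Dividing by $k^d$ and letting $k \to \infty$ gives $|T|/d! \le \Vol(\Delta)$.
\end{proof}

Mixed volumes enter only through the following standard inequality.

\begin{lemma} \label{l:proj}
If $\pi \colon \R^n \to \R^d$ is the projection onto $d$ of the coordinates, then
$d! \Vol(\pi \Delta(P)) \le \BK_d(P)$.
\end{lemma}

\begin{proof}
Say $\pi$ keeps the first $d$ coordinates, and let $E_j$ be the segment
$[0, e_j]$. Adding $\mu E_j$ to a compact convex set increases its volume by
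$\mu$ times the volume of its projection along $e_j$. Hence the coefficient of
$\mu_{d+1} \cdots \mu_n$ in $\Vol(\Delta(P) + \sum_{j > d} \mu_j E_j)$ is
$\Vol(\pi\Delta(P))$. By (\ref{e:mink}), this coefficient is also
$\frac{n!}{d!} \Vol(\Delta(P), \dots, \Delta(P), E_{d+1}, \dots, E_n)$. Now use
$E_j \subset \Delta_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:zero}]
Let $d \ge 0$ be the least integer for which there is a nonzero polynomial $Q$
satisfying
\begin{equation} \label{e:min}
S(Q) \subset S(P), \qquad \dim \Delta(Q) \le d, \qquad
Q \text{ vanishes on } \Sigma[d].
\end{equation}
The choice $Q = P$ shows that $d$ exists and is at most $n$. The sets $\Sigma[j]$
increase with $j$, so minimality forces $\dim \Delta(Q) = d$. A monomial does not
vanish at $1$, so $d \ge 1$.

Fix $u \in S(Q)$, and let $b_1, \dots, b_d$ be a basis of the group generated by
$S(Q) - u$. Let $\beta$ be the $n \times d$ matrix with these columns. Then
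\[
Q(t) = \sum_{s \in S} q_s\, t^{u + \beta s}, \qquad q_s \in F^*,
\]
for a finite set $S \subset \Z^d$ containing $0$. Let $\Delta$ be the convex hull
of $S$, and let $T$ be as in the statement of the theorem.

Any function $f$ as in Lemma~\ref{l:key} can be written
$f(s) = \sum_{z \in \Sigma} c_z z^{\beta s}$. The polynomial
\[
\sum_{z \in \Sigma} c_z z^{-u} Q(zt) = \sum_{s \in S} f(s)\, q_s\, t^{u + \beta s}
\]
vanishes on $\Sigma[d-1]$. If $\{s \in S : f(s) \ne 0\}$ were nonempty and
contained in a hyperplane, this polynomial would be nonzero and would satisfy
(\ref{e:min}) with $d-1$ in place of $d$. So Lemma~\ref{l:key} applies, and
$|T| \le d!\Vol(\Delta)$.

Finally, choose a projection $\pi$ onto $d$ coordinates for which the integer
$\det(\pi\beta)$ is nonzero. Since $u + \beta\Delta \subset \Delta(P)$,
Lemma~\ref{l:proj} gives
\[
|T| \le d!\Vol(\Delta) \le d!\Vol(\pi\beta\Delta) \le d!\Vol(\pi\Delta(P))
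\le \BK_d(P). \qedhere
\]
\end{proof}

\section{Structural Rank and Regulators}

This section is independent of the previous two. Write a matrix of logarithms as
$M = \sum \lambda_i M_i$, with the $M_i$ rational and the logarithms $\lambda_i$
linearly independent over $\Q$. The Structural Rank Conjecture asserts that the
rank does not change when the $\lambda_i$ are replaced by indeterminates.

\begin{theorem}[{\cite[Theorem 2.1]{dk}}]
The Structural Rank Conjecture implies Conjecture~\ref{c:mcc}.
\end{theorem}

The proof in \cite{dk}, due to Roy, is an induction. The classical device of
starting from a matrix of maximal rank, as in Flanders \cite{fl}, makes the
induction unnecessary.

\begin{proof}
If $M$ is singular, then by assumption so is every matrix in the $\Q$-span $E$ of
the $M_i$. Take $A \in E$ of maximal rank $r < n$, and change rational bases on
both sides so that $A = \mathrm{diag}(I_r, 0)$. For $B \in E$, the minor of
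$tA + B$ on the rows and columns $1, \dots, r, n$ vanishes for all $t \in \Q$.
Its coefficient of $t^r$ is $B_{nn}$. Thus $B_{nn} = 0$ for all $B \in E$, and so
$M_{nn} = 0$ in the new bases.
\end{proof}

\begin{theorem}[{\cite[Theorems 3.1 and 3.2]{dk}}] \label{t:reg}
The $p$-adic case of Conjecture~\ref{c:mcc} implies the Leopoldt and
Gross--Kuz'min conjectures.
\end{theorem}

As in \cite{dk}, we apply the conjecture to a rational irreducible
representation. By looking at the kernel of the regulator map instead of its
rank, we treat both cases together and need no character computations.

\begin{prop} \label{p:reg}
Assume Conjecture~\ref{c:mcc} for $\sL_p$. Let $H \subset G$ be finite groups,
let $N_H = \sum_{h \in H} h$, and let $V$ be a quotient of the $\Q[G]$-module
$\Q[G/H]$. Let $\lambda \colon V \to \sL_p$ be an injective $\Q$-linear map,
extended $\C_p$-linearly to $V \otimes \C_p \to \C_p$. Then the map
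\[
V \otimes \C_p \longrightarrow \bigoplus_{\tau \in G} \C_p, \qquad
v \longmapsto \big(\lambda(N_H \tau^{-1} v)\big)_\tau
\]
is injective.
\end{prop}

\begin{proof}
The kernel is $G$-stable. If it is nonzero, it contains an irreducible
$\Q[G]$-module $W$. The pairing
\[
\Hom_G(W, V) \times W^H \longrightarrow \sL_p, \qquad
(\phi, w) \longmapsto \lambda(\phi(w))
\]
is nonzero whenever $\phi$ and $w$ are, because $\phi$ and $\lambda$ are then
both injective. By semisimplicity,
$\dim \Hom_G(W,V) = \dim \Hom_G(V,W) \le \dim W^H$. Restrict the second argument
to a subspace of dimension $\dim \Hom_G(W,V)$. By Conjecture~\ref{c:mcc}, the
resulting square matrix is nonsingular. So no nonzero element $\phi$ of
\[
\Hom_G(W,V) \otimes \C_p = \Hom_G(W, V \otimes \C_p)
\]
satisfies $\lambda(\phi(W^H)) = 0$. But the inclusion of $W$ does, since
$|H|\lambda(w) = \lambda(N_H w) = 0$ for $w \in W^H$.
\end{proof}

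\begin{proof}[Proof of Theorem~\ref{t:reg}]
Both conjectures descend from the Galois closure, so let $K \subset \C_p$ be a
Galois number field with $G = \Gal(K/\Q)$. Take $\lambda = \log_p$, whose kernel
on $K^* \otimes \Q$ is the line spanned by $p$.

First let $H = 1$ and $V = \cO_K^* \otimes \Q$. This module is generated by a
Minkowski unit and does not contain $p$. The conclusion of
Proposition~\ref{p:reg} is Leopoldt's conjecture.

Next let $K$ be a CM field, and let $H$ be the decomposition group of the prime
$\fp$ given by $K \subset \C_p$. Let $V$ be the $(-1)$-eigenspace of complex
conjugation on $\cO_K[1/p]^* \otimes \Q$. Again $p \notin V$, and the valuations
above $p$ identify $V$ with the $(-1)$-eigenspace of $\Q[G/H]$, a direct summand.
As $N_H$ is the norm from $K_\fp$ to $\Q_p$, the conclusion of
Proposition~\ref{p:reg} is the Gross--Kuz'min conjecture.
\end{proof}

\section{Discussion}

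\subsection{The Role of Mixed Volumes}

If $\Delta(P)$ has dimension $n$, then Theorem~\ref{t:mo} needs only the
hypothesis $n!\Vol(\Delta(P)) < N^n$. To see this, return to the end of
\S\ref{s:proof} and complete $b_1, \dots, b_d$ to a basis of $\R^n$ by vectors of
$S(P) - u$. The resulting integer matrix maps the iterated pyramid with base
$\Delta \times \{0\}$ and apexes $e_{d+1}, \dots, e_n$ into $\Delta(P) - u$. This
pyramid has volume $d!\Vol(\Delta)/n!$, so
\[
|T| \le d!\Vol(\Delta) \le n!\Vol(\Delta(P)).
\]
The other mixed volumes in the BK-degree are therefore needed only when the
Newton polytope has volume zero.

\subsection{Fewnomials}

Dasgupta and Kakde also consider replacing the BK-degree by the number of
monomials \cite[\S7.1]{dk}. Our argument does not give such an estimate, because
the volume in Lemma~\ref{l:key} cannot be replaced by a function of $|S|$.
Indeed, let $F = \C$ and $S = \{0, De_1, \dots, De_d\}$, and let $T$ consist of
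all $d$-tuples of $D$th roots of unity. Every $f$ is constant on $S$, so the
hypothesis of the lemma holds, and $|T| = D^d = d!\Vol(\Delta)$. This example
also shows that the lemma is sharp.

\end{document}
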